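\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz-cd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{DK Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\shO}{\mathcal{O}}
\newcommand{\shR}{\mathcal{R}}
\newcommand{\shW}{\mathcal{W}}
\newcommand{\RHom}{\mathbb{R}\mathrm{Hom}}
\newcommand{\RG}{\mathbb{R}\Gamma}

\title{DK Conjecture for the Flip of $Gr(2,N)$ by a Single Mutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Leung and Xie proved that the $K$-inequivalence which replaces $Gr(2,N)$ by $\PP^{N-1}$ induces an embedding of bounded derived categories. We give a short proof of their theorem. It uses one mutation, through the structure sheaf of the exceptional divisor, and the cohomology of line bundles on projective spaces. It needs no exceptional collection on the Grassmannian and does not depend on the parity of $N$. We also show that the kernel of the resulting embedding is the structure sheaf of the reduced fibre product, as for Mukai flops.
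\end{abstract}

\maketitle

\section{Introduction}

Let $D(Y)$ denote the bounded derived category of coherent sheaves on a smooth complex projective variety $Y$. Since the canonical bundle gives the Serre functor of $D(Y)$, one expects the category to shrink when a birational map lowers the canonical divisor. More precisely, let $f\colon X_2\dashrightarrow X_1$ be a birational map of smooth projective varieties, resolved by birational morphisms $\pi_i\colon X\to X_i$ with $X$ smooth and projective. One calls $f$ a \emph{$K$-inequivalence} when $\pi_2^*K_{X_2}-\pi_1^*K_{X_1}$ is effective, and a \emph{$K$-equivalence} when it is zero.

\begin{conjecture}[Bondal--Orlov \cite{BO02}, Kawamata \cite{Kaw}]
A $K$-inequivalence $X_2\dashrightarrow X_1$ gives a fully faithful exact functor $D(X_1)\to D(X_2)$, and a $K$-equivalence gives an equivalence.
\end{conjecture}

The conjecture holds for standard flips \cite{BO95} and for Mukai flops \cite{Kaw,Nam}. Counterexamples to its first part in full generality have recently been announced \cite{ZZ}. This paper concerns the following non-toroidal examples, for which Leung and Xie \cite{LX} proved it.

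Fix $N\geq 3$, and put $Z_1=\PP^{N-1}$ and $Z_2=Gr(2,N)$. Let $h$ and $H$ be the hyperplane class of $Z_1$ and the Pl\"ucker class of $Z_2$. Let $Q$ be the tautological quotient bundle on $Z_1$, and $U$ the tautological subbundle on $Z_2$. The flag variety $E=Fl(1,2,N)$ has two projections
\[
p_1\colon E=\PP_{Z_1}(Q)\to Z_1,\qquad p_2\colon E=\PP_{Z_2}(U)\to Z_2,
\]
with fibres $\PP^{N-2}$ and $\PP^1$. The varieties considered in \cite{LX} are
\begin{equation}\label{model}
X_1=\PP_{Z_1}(Q(-2h)\oplus\shO),\qquad X_2=\PP_{Z_2}(U(-H)\oplus\shO).
\end{equation}
Blowing up the zero section of either one gives $X=\PP_E(\shO(-h-H)\oplus\shO)$, so there is a commutative diagram
\begin{equation}\label{flip}
\begin{tikzcd}
Z_2\arrow[d,hook,"i_2"'] & E\arrow[l,"p_2"']\arrow[d,hook,"j"]\arrow[r,"p_1"] & Z_1\arrow[d,hook,"i_1"]\\
X_2 & X\arrow[l,"\pi_2"']\arrow[r,"\pi_1"] & X_1 .
\end{tikzcd}
\end{equation}
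We will use only the following property of this diagram.
\begin{itemize}
\item[$(\star)$] The varieties $X_1$, $X_2$, $X$ are smooth and projective, each $\pi_i$ is the blow-up along $Z_i$ with exceptional divisor $E$, and $j^*\shO_X(E)\cong\shO(-h-H)$.
\end{itemize}
The centres $Z_1$ and $Z_2$ have codimensions $N-1$ and $2$, so $\pi_2^*K_{X_2}-\pi_1^*K_{X_1}=(N-3)E$.

\begin{theorem}\label{thm}
For every diagram \eqref{flip} satisfying $(\star)$, and in particular for the varieties \eqref{model}, the functor
\[
\Phi\colon D(X_1)\longrightarrow D(X_2),\qquad \Phi(F)=\pi_{2*}\,\LL_{\shO_E}\big(\pi_1^*F(-E)\big),
\]
is fully faithful. It is an equivalence when $N=3$.
\end{theorem}

Here $\LL_{\shO_E}$ is the left mutation through the exceptional object $\shO_E\in D(X)$. The functor also has a geometric description.

\begin{theorem}\label{kernel}
The morphism $(\pi_1,\pi_2)$ embeds $X$ in $X_1\times X_2$, and $\Phi$ is the Fourier--Mukai functor whose kernel is the structure sheaf of the reduced subscheme
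\[
Z=X\cup(Z_1\times Z_2)\subset X_1\times X_2 .
\]
\end{theorem}

\begin{remark}\
\begin{enumerate}
\item The existence of an embedding is the main theorem of \cite{LX}. The proof there starts from Kuznetsov's exceptional collection on $Gr(2,N)$ \cite{Kuz}, performs four inductive sequences of mutations, and ends with the chess game of \cite{Tho}. Rampazzo \cite{Ram} simplified the chess game and extended the theorem to families of such flips, which we do not consider. Both proofs depend on the collection of \cite{Kuz} and on the parity of $N$. We use no result from \cite{LX} or \cite{Ram}.

\item If $Z_1$ and $Z_2$ are contracted to the same point of a common contraction $Y$, then $Z$ is $X_1\times_Y X_2$ with its reduced structure. For $N=3$ the map is a Mukai flop, and this kernel is due to Kawamata \cite{Kaw} and Namikawa \cite{Nam}; see also \cite{ADM}, and \cite{Mor} for a proof of the equivalence by mutations. Theorems \ref{thm} and \ref{kernel} show that the same kernel works for all $N$. The problem of interpreting the kernel of the embedding geometrically was raised in \cite{LX}. We do not claim that $\Phi$ is isomorphic to the functor constructed there.

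\item Testing full faithfulness on the cone of the counit $\pi_2^*\pi_{2*}\to\mathrm{id}$ goes back to Bondal and Orlov \cite{BO95}. The category $\shW$ below is modelled on the grade restriction windows of \cite{HHP,Seg}, although no GIT quotient appears here. For gauged linear sigma models attached to $Fl(1,2,N)$, see \cite{FKMR,GLZ}.
\end{enumerate}
\end{remark}

\subsection*{Conventions}
Projective bundles parametrize lines, and all functors are derived. We write $\shO(ah+bH)$ for line bundles on $E$, and $\shO_E$ for the object $j_*\shO$ of $D(X)$. Angle brackets denote the strictly full triangulated subcategory generated by the listed objects; no orthogonality is implied. An object $G$ is \emph{acyclic} if $\RG(G)=0$.

\subsection*{Strategy of Proof}
Consider the subcategory generated by $N$ line bundles
\[
\shR=\big\langle\,\shO,\ \shO(H),\ \shO(H-h),\ \dots,\ \shO(H-(N-2)h)\,\big\rangle\subset D(E),
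\]
and the full subcategory
\[
\shW=\{M\in D(X)\mid j^*M\in\shR\}.
\]
We first show that the mutation through $\shO_E$ embeds $\pi_1^*D(X_1)(-E)$ in $\shW$. We then show that $\pi_{2*}$ is fully faithful on $\shW$.

Section \ref{sec:van} contains the cohomology computations. Theorem \ref{thm} is proved in Section \ref{sec:proof}. Theorem \ref{kernel}, which is not needed for the embedding, is proved in Section \ref{sec:ker}. The standard results that we quote are stated in the Appendix as (A1)--(A5).

\section{Vanishing of Cohomology}\label{sec:van}

The class $H$ restricts to the hyperplane class on the fibres $\PP^{N-2}$ of $p_1$. Hence
\begin{equation}\label{p1}
p_1^*G\otimes\shO(bH)\ \text{ is acyclic for all } G\in D(Z_1)\text{ and } 2-N\leq b\leq -1 .
\end{equation}
For the $\PP^1$-bundle $p_2$ we have the tautological sequence
\begin{equation}\label{taut}
0\to\shO(-h)\to p_2^*U\to\shO(h-H)\to 0 .
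\end{equation}
Its relative canonical bundle is therefore $\shO(H-2h)$, and relative duality gives
\begin{equation}\label{p2}
p_{2*}\shO(ah)=
\begin{cases}
S^aU^\vee & a\geq 0,\\
0 & a=-1,\\
S^{-a-2}U(-H)[-1] & a\leq -2 .
\end{cases}
\end{equation}
By $(\star)$ and (A2), for $G\in D(E)$ and $M\in D(X)$ we have a distinguished triangle and an isomorphism
\begin{gather}
G(h+H)[1]\longrightarrow j^*j_*G\longrightarrow G\xrightarrow{\ [1]\ },\label{tri}\\
\RHom_X(j_*G,M)\cong\RHom_E\big(G,\,j^*M(-h-H)\big)[-1].\label{dual}
\end{gather}

\begin{lemma}\label{OE}
Let $F\in D(X_1)$ and $G\in D(Z_1)$.
\begin{enumerate}
\item $\RHom(\shO_E,j_*p_1^*G)\cong\RG(Z_1,G)$. In particular $\shO_E$ is exceptional.
\item $\RHom(\pi_1^*F(-E),\shO_E)=0$ and $\RHom(\shO_E,\pi_1^*F)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{tri}, the object $(j^*j_*p_1^*G)(-h-H)$ is an extension of $p_1^*G(-h-H)$ by $p_1^*G[1]$. The former is acyclic by \eqref{p1}. Now apply \eqref{dual}.

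(2) By adjunction and \eqref{dual}, these complexes are, up to shift, the cohomology of $p_1^*(i_1^*F)^\vee(-h-H)$ and of $p_1^*i_1^*F(-h-H)$. Both vanish by \eqref{p1}.
\end{proof}

\begin{lemma}\label{van}
For all $A,B\in\shR$,
\[
\RHom_{Z_2}\big(p_{2*}(A(H-h)),\ p_{2*}(B(-H))\big)=0 .
\]
\end{lemma}

\begin{proof}
We may take $A$ and $B$ among the generators of $\shR$. By \eqref{p2}, up to shift and omitting zero objects,
\begin{align*}
p_{2*}(A(H-h))&\ \text{ is one of }\ S^aU(H)\quad(0\leq a\leq N-3),\\
p_{2*}(B(-H))&\ \text{ is one of }\ \shO_{Z_2},\ \ \shO_{Z_2}(-H),\ \ S^bU(-H)\quad(0\leq b\leq N-4).
\end{align*}
So we must show that $S^aU^\vee\otimes K$ is acyclic when $K$ is $\shO_{Z_2}(-H)$, $\shO_{Z_2}(-2H)$ or $S^bU(-2H)$, with $a$ and $b$ in these ranges.

If $N=3$, the only bundles in question are $\shO(-1)$ and $\shO(-2)$ on $Z_2=\PP^2$, which are acyclic. Let $N\geq4$. By \eqref{p2} and the projection formula,
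\[
\RG(Z_2,S^aU^\vee\otimes K)=\RG(E,p_2^*K(ah)).
\]
By \eqref{taut}, the bundle $p_2^*S^bU$ is filtered by the line bundles $\shO((2t-b)h-tH)$, $0\leq t\leq b$. Thus $p_2^*K(ah)$ is filtered by line bundles $\shO(xh+yH)$ with $2-N\leq y\leq-1$. These are acyclic by \eqref{p1}.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

\subsection{Mutation through $\shO_E$}
Put $\Theta(F)=\LL_{\shO_E}(\pi_1^*F(-E))$, so that $\Phi=\pi_{2*}\circ\Theta$.

\begin{proposition}\label{in}
The functor $\Theta\colon D(X_1)\to D(X)$ is fully faithful and takes values in $\shW$.
\end{proposition}

\begin{proof}
The functor $F\mapsto\pi_1^*F(-E)$ is fully faithful by (A3), and its image lies in ${}^\perp\shO_E$ by Lemma \ref{OE}(2). So $\Theta$ is fully faithful by (A1).

Let $G=j^*\Theta(F)\otimes\shO(-h-H)$. Since $\RHom(\shO_E,\Theta(F))=0$, formula \eqref{dual} shows that $G$ is acyclic. Next, $\Theta(F)\in\langle\shO_E,\pi_1^*F(-E)\rangle$. We have $j^*\shO_E\in\langle\shO,\shO(h+H)\rangle$ by \eqref{tri}, and $j^*(\pi_1^*F(-E))=p_1^*i_1^*F(h+H)$. Applying (A4) to $i_1^*F$, we get
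\[
G\in\big\langle\,\shO(-h-H),\ \shO(-(N-1)h),\ \dots,\ \shO(-h),\ \shO\,\big\rangle .
\]
All these generators except $\shO$ are acyclic. The exact functor $\LL_{\shO}$ on $D(E)$ kills $\shO$ and fixes acyclic objects, so
\[
G\cong\LL_{\shO}G\in\big\langle\,\shO(-h-H),\ \shO(-(N-1)h),\ \dots,\ \shO(-h)\,\big\rangle .
\]
Twisting by $\shO(h+H)$ gives $j^*\Theta(F)\in\shR$.
\end{proof}

\subsection{Pushing forward to $X_2$}

\begin{proposition}\label{out}
The functor $\pi_{2*}$ is fully faithful on $\shW$.
\end{proposition}

\begin{proof}
Let $M,M'\in\shW$. Since $Z_2$ has codimension two, (A3) gives a triangle
\begin{equation}\label{counit}
\pi_2^*\pi_{2*}M\longrightarrow M\longrightarrow j_*\big(p_2^*C(-h)\big)\xrightarrow{\ [1]\ }
\end{equation}
for some $C\in D(Z_2)$; here the factor $\shO(-H)$ of $j^*\shO_X(E)$ has been absorbed into $C$.

To find $C$, apply the functor $p_{2*}\big(j^*(-)\otimes\shO(H-h)\big)$ to \eqref{counit}. It kills the first term, because $j^*\pi_2^*=p_2^*i_2^*$ and $p_{2*}\shO(-h)=0$. By \eqref{tri}, it sends the third term to an extension of
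\[
C\otimes p_{2*}\shO(H-2h)=C[-1]\qquad\text{by}\qquad C\otimes p_{2*}\shO(2H-h)[1]=0 .
\]
Hence $C\cong p_{2*}(j^*M(H-h))[1]$. By \eqref{dual} and adjunction,
\[
\RHom_X\big(j_*(p_2^*C(-h)),M'\big)\cong\RHom_{Z_2}\big(C,\ p_{2*}(j^*M'(-H))\big)[-1],
\]
and this vanishes by Lemma \ref{van} with $A=j^*M$ and $B=j^*M'$. So \eqref{counit} shows that
\[
\RHom(M,M')\longrightarrow\RHom(\pi_2^*\pi_{2*}M,M')=\RHom(\pi_{2*}M,\pi_{2*}M')
\]
is an isomorphism. This is the map induced by $\pi_{2*}$.
\end{proof}

\subsection{Conclusion}
Propositions \ref{in} and \ref{out} show that $\Phi=\pi_{2*}\circ\Theta$ is fully faithful for every $N\geq3$.

Suppose that $N=3$, and put $\Lambda=\pi_1^*\omega_{X_1}\cong\pi_2^*\omega_{X_2}$. The line bundle $j^*\Lambda$ is pulled back along both $p_1$ and $p_2$, so it is trivial. Thus $\shO_E\otimes\Lambda\cong\shO_E$, and tensoring by $\Lambda$ commutes with $\LL_{\shO_E}$. The projection formula gives $\Phi(F\otimes\omega_{X_1})\cong\Phi(F)\otimes\omega_{X_2}$. Taking for $F$ a skyscraper sheaf, we see from (A5) that $\Phi$ is an equivalence. \qed

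\section{The Kernel of $\Phi$}\label{sec:ker}

\begin{proof}[Proof of Theorem \ref{kernel}]
We have $\pi_i^{-1}(Z_i)=E$ as schemes, and $(p_1,p_2)$ is a closed embedding. So every nonempty fibre of the proper morphism $(\pi_1,\pi_2)$ is a reduced point. It is therefore a closed embedding, and its image meets $Z_1\times Z_2$ scheme-theoretically in $E$.

Let $\Delta\cong X$ be the graph of $\pi_1$ in $X_1\times X$, and let $Z'=\Delta\cup(Z_1\times E)$ with its reduced structure. Its two components meet scheme-theoretically in the graph $\Delta_E\cong E$ of $p_1$. This gives exact sequences
\begin{gather}
0\to\shO_{Z'}\to\shO_\Delta\oplus\shO_{Z_1\times E}\to\shO_{\Delta_E}\to0,\label{mv}\\
0\to\shO_\Delta(-\Delta_E)\to\shO_{Z'}\to\shO_{Z_1\times E}\to0 .\label{ideal}
\end{gather}
Let $\Theta'\colon D(X_1)\to D(X)$ be the functor with kernel $\shO_{Z'}$. For $F\in D(X_1)$ and $G=i_1^*F$, the sequence \eqref{mv} yields a triangle
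\[
\Theta'(F)\longrightarrow\pi_1^*F\oplus\big(\RG(G)\otimes\shO_E\big)\longrightarrow j_*p_1^*G\xrightarrow{\ [1]\ }.
\]
On the second summand the map is, up to sign, $j_*p_1^*$ of the evaluation map $\RG(G)\otimes\shO_{Z_1}\to G$, whose cone is acyclic. Lemma \ref{OE} therefore gives $\RHom(\shO_E,\Theta'(F))=0$.

The sequence \eqref{ideal} yields a natural morphism $\pi_1^*F(-E)\to\Theta'(F)$ with cone $\RG(G)\otimes\shO_E$. Applying $\LL_{\shO_E}$, we obtain natural isomorphisms
\[
\Theta(F)\cong\LL_{\shO_E}\Theta'(F)\cong\Theta'(F).
\]
So $\Phi$ has kernel $(\mathrm{id}\times\pi_2)_*\shO_{Z'}$. Finally, push \eqref{mv} forward along $\mathrm{id}\times\pi_2$. Since $p_{2*}\shO=\shO_{Z_2}$, its second map becomes the difference of the restriction maps $\shO_X\oplus\shO_{Z_1\times Z_2}\to\shO_E$ on $X_1\times X_2$. This map is surjective with kernel $\shO_Z$. Hence $(\mathrm{id}\times\pi_2)_*\shO_{Z'}\cong\shO_Z$.
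\end{proof}

\appendix

\section{Background on mutations and blow-ups}

All varieties below are smooth, connected and projective over $\CC$.

\begin{enumerate}
\item[(A1)] \emph{Mutations} \cite{Bon}. Let $P\in D(Y)$ be exceptional, that is, $\RHom(P,P)=\CC$. There is an exact functor $\LL_P\colon D(Y)\to D(Y)$ with functorial triangles
\[
\RHom(P,M)\otimes P\longrightarrow M\longrightarrow\LL_PM\xrightarrow{\ [1]\ }.
\]
It kills $P$, takes values in $P^\perp=\{M\mid\RHom(P,M)=0\}$, and is the identity on $P^\perp$. It is fully faithful on ${}^\perp P=\{M\mid\RHom(M,P)=0\}$.

\item[(A2)] \emph{Divisors} \cite[Chapters 3 and 11]{Huy}. Let $j\colon E\hookrightarrow X$ be a smooth divisor with normal bundle $L$. The right adjoint of $j_*$ is $j^*(-)\otimes L[-1]$. For each $G\in D(E)$ there is a distinguished triangle $G\otimes L^{-1}[1]\to j^*j_*G\to G\xrightarrow{[1]}$.

\item[(A3)] \emph{Blow-ups} (Orlov \cite{Orl}; see \cite[Section 11.2]{Huy}). Let $\pi\colon X\to Y$ be the blow-up along a smooth centre $S$, with exceptional divisor $j\colon E\hookrightarrow X$ and projection $p\colon E\to S$. Then $\pi^*$ is fully faithful. If $S$ has codimension two, then for each $M\in D(X)$ the cone of the counit $\pi^*\pi_*M\to M$ has the form $j_*(p^*C\otimes j^*\shO_X(E))$ with $C\in D(S)$.

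\item[(A4)] \emph{Projective space} (Beilinson \cite{Bei}). The line bundles $\shO(-(N-1)),\dots,\shO(-1),\shO$ generate $D(\PP^{N-1})$ as a triangulated category.

\item[(A5)] \emph{Equivalences}. A fully faithful exact functor $\Psi\colon D(Y)\to D(Y')$ is of Fourier--Mukai type (Orlov; see \cite[Theorem 5.14]{Huy}). It is an equivalence if $\Psi(\shO_y)\otimes\omega_{Y'}\cong\Psi(\shO_y)$ for all closed points $y\in Y$ (Bridgeland \cite[Theorem 1.1]{Bri}). We use this only for $N=3$.
\end{enumerate}

\end{document}
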